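\documentclass[12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\allowdisplaybreaks

\begin{document}
\title[Long blocks in Piatetski-Shapiro sequences modulo $m$]{Long blocks and the shortest missing block in Piatetski-Shapiro sequences modulo $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider blocks of consecutive terms of $(\lfloor n^c\rfloor \bmod m)_n$, where $c>1$ is not an integer. Deshouillers, Drmota, M\"ullner and Spiegelhofer proved that all blocks of length $k\le c+1$ have frequency $m^{-k}$, and that some longer block is missing. For fixed $m$ and $c\to\infty$, we show that all blocks have frequency $(1+o(1))m^{-k}$ up to a length of order $c^2/(\log\log c)^3$. We also show that the length of the shortest missing block lies between constant multiples of $c^2\log c/(\log\log c)^3$ and $c^2\log c/\log\log c$. Finally, we enlarge the range of exact equidistribution modulo $2$ by a factor of up to $15/8$.
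\end{abstract}

\maketitle

\section{Introduction}

Let $c>1$ be a non-integer and let $m\ge2$ be an integer. Our aim is to find the length of blocks at which the sequence $x=(\floor{n^c}\bmod m)_{n\ge0}$ stops looking random. We will see that all blocks occur far beyond the length $c+1$, and that the first missing block has length $c^2(\log c)^{1+o(1)}$. The exact statements are given in Section~\ref{sec_results}.

The arithmetic of $\floor{n^c}$ has been studied since the prime number theorem of Piatetski-Shapiro~\cite{P}. Measures of pseudorandomness of the associated binary sequences were estimated by Mauduit, Rivat and S\'ark\"ozy~\cite{MRS}. Our starting point is the work of Deshouillers, Drmota, M\"ullner and Spiegelhofer~\cite[Theorems 1 and 2]{DDMS}. They proved that every block of length $k\le c+1$ has frequency $m^{-k}$ in $x$, and that some block never occurs. Their missing block has length at least $(40md)^{(d+3)!}$, where $d=\floor c$.

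Later work concerns the number of blocks of length $k$ for fixed $c$ and large $k$. The same authors and Shubin~\cite{DDMSS} proved that it grows at most polynomially, and Konieczny and M\"ullner~\cite{KM} gave a subexponential bound for a much wider class of sequences. In~\cite{DDMSS}, the blocks produced by the Taylor polynomials of $n^c$ are counted by the cells of an arrangement of hyperplanes; see Arnoux and Mauduit~\cite{AM} for an earlier count of this kind. This gives $O_d(m^{d+1}k^{(d+1)(d+2)})$ blocks. Even with an absolute constant, such a bound falls below $m^k$ only when $k\log m\gg c^2\log c$. In the other direction, we know of no earlier result showing that all blocks of some length greater than $c+1$ occur for large $c$.

We use ideas from two other subjects. An integer polynomial with small coefficients and a zero of high order at $1$ is forced to vanish at other roots of unity. For this phenomenon and related height estimates, see Bombieri and Vaaler~\cite{BV}, Amoroso~\cite{A}, and Borwein and Mossinghoff~\cite{BM}. The second subject is vector balancing. We adapt the proof of the Koml\'os conjecture by Guo, Fang and Lu~\cite{GFL}, in the form given by Karingula and Lovett~\cite{KL}.

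\section{Results}\label{sec_results}

The \emph{frequency} of a block $B\in\{0,\ldots,m-1\}^k$ is
\[
\freq(B)=\lim_{N\to\infty}\frac1N\#\{n<N:(x_n,\ldots,x_{n+k-1})=B\}.
\]
The limit always exists (Proposition~\ref{prp_limit}). The sequence $x$ is \emph{$k$-normal} if all blocks of length $k$ have frequency $m^{-k}$. Thus \cite[Theorem 1]{DDMS} says that $x$ is $k$-normal for $k\le\ceil c$. Our first theorem estimates the frequency of every longer block.

\begin{theorem}\label{thm_freq}
There is an absolute constant $\gamma>0$ with the following property. Let $c>1$ be a non-integer, $D=\ceil c$, $m\ge2$ and $k\ge D$. Then every block $B$ of length $k$ satisfies
\[
\Bigl|\freq(B)^{1/k}-\frac1m\Bigr|\le 60\exp\Bigl(-\gamma\,\frac{D^2}{k}\cdot\frac{\lambda}{(\log\lambda)^3}\Bigr),
\qquad\text{where }\lambda=\log\frac{16k}{D}.
\]
\end{theorem}

Suppose that $c$ is large, that $m\le c$, and that $\gamma'>0$ is a sufficiently small absolute constant. For $k\le\gamma'c^2/(\log\log c)^3$ the right hand side is at most $c^{-4}$, as one sees by treating $k\le c^{3/2}$ and $k>c^{3/2}$ separately. Hence
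\begin{equation}\label{eq_asymp}
\freq(B)=m^{-k}\bigl(1+O(1/c)\bigr)\qquad\text{for all blocks of length }k\le\frac{\gamma'c^2}{(\log\log c)^3}.
\end{equation}

The frequencies remain positive in a longer range, which turns out to be almost best possible. Let $L_k$ be the number of blocks of length $k$ occurring in $x$. Let $K(c,m)$ be the length of the shortest missing block, that is, the least $k$ with $L_k<m^k$.

\begin{theorem}\label{thm_missing}
For all sufficiently large non-integers $c$ and all $2\le m\le c$ we have
\[
\frac{c^2\log c}{\log m\,(\log\log c)^3}\ll K(c,m)\ll\frac{c^2\log c}{\log m\,\log\log c}.
\]
Moreover, $\log L_k\ll c^2\log c/\log\log c$ for all $k\le c^2\log c$. The implied constants are absolute.
\end{theorem}

In particular, the order $c^2\log c$ suggested by counting cells is not the true one. We expect the upper bound to be sharp, but our proof leaves a factor $(\log\log c)^2$ undecided.

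The last result concerns exact equidistribution.

\begin{theorem}\label{thm_exact}
Let $c>1$ be a non-integer, $D=\ceil c$ and $m\ge2$.
\begin{enumerate}
\item[(i)] The sequence $x$ is $(D+1)$-normal if and only if $m$ divides $\binom Dj$ for some $0\le j\le D$.
\item[(ii)] Let $m=2$, and let $R$ be the power of $2$ with $R\le D<2R$. Then $x$ is $k$-normal for $k\le(14R+D)/8$. If $D\ge3R/2$, it is $k$-normal for $k\le2R-1$.
\end{enumerate}
\end{theorem}

For example, if $15<c<16$, then $\floor{n^c}\bmod2$ is $30$-normal, whereas \cite{DDMS} gives $16$-normality. Part (i) shows that the error term in \eqref{eq_asymp} cannot be removed: if $D+1$ is a power of a prime factor of $m$, then $x$ is not $(D+1)$-normal.

Section~\ref{sec_tools} fixes the notation and collects the tools. Each of the three remaining sections proves one theorem.

\section{Notation, limit distribution, polynomials with multiple zeros}\label{sec_tools}

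\subsection{Notation}
From now on, implied constants are absolute, $p$ denotes a prime, $\varphi$ is Euler's function, $\Phi_q$ is the $q$-th cyclotomic polynomial, and $\T=\R/\Z$. We identify a vector $r=(r_0,\ldots,r_{k-1})$ with the polynomial $\sum r_jX^j$. We write $|r|$ for its Euclidean norm and put $r^{[i]}=r^{(i)}/i!$. For integers $1\le D\le k$ we let
\[
V=\{(P(0),\ldots,P(k-1)):P\in\R[X],\ \deg P<D\},\qquad\Lambda=V^\perp\cap\Z^k.
\]
Thus $\Lambda$ consists of the integer polynomials of degree less than $k$ that are divisible by $(X-1)^D$. Any $D$ coordinates are linearly independent on $V$, so a non-zero vector of $V^\perp$ has at least $D+1$ non-zero entries. We take $D=\ceil c$, except in Section~\ref{sec_missing}.

\subsection{The limit distribution}
Let $T$ be the image of $V$ in $\T^k$. An element of $V$ is determined by its first $D$ coordinates through a linear recurrence with integer coefficients. Hence $T$ is a subtorus, which these coordinates identify with $\T^D$. The characters of $\T^k$ that are trivial on $T$ are given by the vectors of $\Lambda$. Let $\nu$ be the Haar probability measure of $T$. For a block $B=(b_j)$ we put $I_B=\prod_j[b_j/m,(b_j+1)/m)$.

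\begin{proposition}\label{prp_limit}
We have $\freq(B)=\nu(I_B)$. If $\R^k=V+\Z^k+[-\varepsilon,\varepsilon]^k$, then
\[
|\freq(B)^{1/k}-1/m|\le2\varepsilon.
\]
\end{proposition}

\begin{proof}
The block $B$ occurs at $n$ exactly when $((n+j)^c/m)_{0\le j<k}$ lies in $I_B$ modulo $1$. The first $D$ coordinates of this point are uniformly distributed in $\T^D$; see \cite[Proposition 2 and Section 4]{DDMS}. Since the $D$-th difference of $n^c$ tends to $0$, the point is within $o(1)$ of the point of $T$ with the same first $D$ coordinates. Its limit distribution is therefore $\nu$. Each coordinate is uniform under $\nu$, so the boundary of $I_B$ is a null set. This proves the first assertion.

Let $J^\pm$ be the half-open cubes with the same centre as $I_B$ and side $1/m\pm2\varepsilon$. (If this side is not in $(0,1)$, the corresponding bound is trivial.) By Fubini's theorem, $\vol(J^\pm)=\int_{\T^k}\nu(J^\pm+y)\,dy$. For each $y$ there is $y'\in[-\varepsilon,\varepsilon]^k$ with $y-y'\in T$. Then $\nu(J^\pm+y)=\nu(J^\pm+y')$ and $J^-+y'\subset I_B\subset J^++y'$. Hence $\vol(J^-)\le\nu(I_B)\le\vol(J^+)$.
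\end{proof}

\subsection{Covering by cubes}
Let $M$ be a subgroup of $\Z^k$. We say that $u\in\R^k$ \emph{detects} $M$ if the scalar products $u\cdot r$, $r\in M$, are integers and are not all zero.

\begin{proposition}\label{prp_cover}
Let $\delta>0$, and suppose that every non-zero subgroup of $\Lambda$ is detected by a vector of norm at most $\delta$. Then $\R^k=V+\Z^k+[-15\delta,15\delta]^k$.
\end{proposition}

The splitting operation in the following proof is taken from~\cite{KL}. The initial density is the one used in~\cite{GFL}, following Smirnov and Vershynin. An analogous covering theorem for convex bodies of large Gaussian measure is due to Banaszczyk and Szarek~\cite{BS}.

\begin{proof}
We first find a basis $b_1,\ldots,b_k$ of $\R^k$, contained in $V+\Z^k$, whose Gram--Schmidt vectors $u_1,\ldots,u_k$ have norm at most $\delta$. Start with a basis of $V$ made of vectors of norm $\delta$. Suppose that the vectors chosen so far span a proper rational subspace $W\supset V$. Let $u$ detect $M=W^\perp\cap\Z^k$, with $|u|\le\delta$. Since $M$ is a direct summand of $\Z^k$, there is $b\in\Z^k$ with $b\cdot r=u\cdot r$ for all $r\in M$. Then $b-u\in W$ and $b\notin W$, so we may take $b$ as the next vector.

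Fix $y_0\in\R^k$ and put $\Gamma_n=y_0+\Z b_1+\cdots+\Z b_k+\Span(u_1,\ldots,u_n)$. Let $\Omega$ be any finite set. We call a probability density $f$ on $\R^k\times\Omega$ \emph{$n$-admissible} if
\[
\|f(\cdot+3u_i,\cdot)-f\|_1\le2/3\qquad(n<i\le k).
\]
We claim that for such an $f$ there is a random point $(Y,\omega)$, taking finitely many values, with the following properties: $f(Y,\omega)>0$, the law of $\omega$ is the $\Omega$-marginal of $f$, and $\mathbb EY\in\Gamma_n$.

The claim is trivial for $n=k$. Assume it for some $n\ge1$, and let $f$ be $(n-1)$-admissible. With $v=\frac32u_n$, define a density on $\R^k\times\Omega\times\{0,1\}$ by
\[
f'(y,\omega,0)=\tfrac12\max_\pm f(y\pm v,\omega),\qquad f'(y,\omega,1)=\tfrac12\min_\pm f(y\pm v,\omega).
\]
It has the same $\Omega$-marginal as $f$. It is $n$-admissible, because
\[
|\max(a,b)-\max(a',b')|+|\min(a,b)-\min(a',b')|\le|a-a'|+|b-b'|.
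\]
The mass of the label $1$ is $\frac12\bigl(1-\frac12\|f(\cdot+2v,\cdot)-f\|_1\bigr)\ge\frac13$.

Let $(Y,\omega,\eta)$ be given by the claim for $f'$. We put $Y'=Y\pm v$, with a sign for which $f(Y',\omega)>0$. When $\eta=0$ we fix one such sign. When $\eta=1$ both signs are allowed, and we take $+$ with probability $\theta$. As $\theta$ runs through $[0,1]$, the mean $\mathbb EY'$ runs through a segment parallel to $u_n$, of length at least $\frac23|v|=|u_n|$. This segment lies in $\Gamma_n=\Gamma_{n-1}+\R u_n$. Since $\Gamma_{n-1}$ is invariant under translation by $u_n$, the segment meets $\Gamma_{n-1}$. The claim follows.

Finally, let $\Omega$ be a point and $f=\psi^2$, where $\psi(y)=\prod_j(15\delta)^{-1/2}\cos(\pi y_j/(30\delta))$ on $[-15\delta,15\delta]^k$ and $\psi=0$ elsewhere. The partial derivatives of $\psi$ are orthogonal in $L^2$, so $\|u\cdot\nabla\psi\|_2=\pi|u|/(30\delta)$. Therefore
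\[
\|f(\cdot+3u_i)-f\|_1\le2\|\psi(\cdot+3u_i)-\psi\|_2\le\pi/5<2/3,
\]
and $f$ is $0$-admissible. By the claim and convexity, the cube meets $\Gamma_0\subset y_0+V+\Z^k$.
\end{proof}

\subsection{Multiple zeros on the unit circle}

\begin{proposition}\label{prp_circle}
Let $r\ne0$ be a polynomial of degree less than $k$, and let $\mu_j>0$ be real numbers. Suppose that $r$ vanishes at $e^{i\theta_j}$ to order at least $\mu_j$, and that the arcs $|\theta-\theta_j|\le\mu_j/(20k)$ are disjoint modulo $2\pi$. Then the leading coefficient of $r$ has modulus at most
\[
2|r|\exp\Bigl(-\frac1{20\pi k}\sum_j\mu_j^2\Bigr).
\]
\end{proposition}

\begin{proof}
Put $f(\theta)=r(e^{i\theta})$, and let $g(\theta)>0$ be the $\ell^2$-norm of the sequence $\bigl(f^{(n)}(\theta)/(2k)^n\bigr)_{n\ge0}$. Then $|f|\le g$, and the mean of $g^2$ is at most $\frac43|r|^2$ by Parseval's identity. Differentiation shifts the sequence and multiplies it by $2k$. Hence $|g'|\le2kg$, and $g(\theta')\le e^{2k|\theta'-\theta|}g(\theta)$. On the $j$-th arc, Taylor's formula of order $n=\ceil{\mu_j}$ gives
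\[
|f(\theta)|\le\frac{(n/10)^n}{n!}e^{n/10}g(\theta)\le\Bigl(\frac{e^{11/10}}{10}\Bigr)^ng(\theta)\le e^{-\mu_j}g(\theta).
\]
By the concavity of the logarithm, the mean of $\log|f|$ is thus at most $\log(2|r|)-\sum\mu_j^2/(20\pi k)$. By Jensen's formula, it is at least the logarithm of the modulus of the leading coefficient.
\end{proof}

\subsection{Products of cyclotomic polynomials}\label{sec_graph}
Let $\lambda$ be a large real number, put $\ell=\log\lambda$, and let $Q$ satisfy $\lambda/2\le\log Q\le\lambda$. Let $\cQ$ be the set of squarefree $q\le Q$ all of whose prime factors exceed $\lambda$; it contains $1$. For $q\in\cQ$ we have
\begin{equation}\label{eq_rough}
\sum_{p\mid q}\frac{\log p}{p-1}\le\frac{\lambda}{\lambda-1}\ll1,\qquad\text{and hence}\qquad\varphi(q)\gg q.
\end{equation}
We use Mertens' estimates freely, in particular $\prod_{y<p\le z}p/(p-1)\ll\log z/\log y$ for $2\le y\le z$. The sum of $1/\varphi(n)$ over all squarefree $n\le Q$ is at least $\log Q$. Separating the prime factors up to $\lambda$, we obtain
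\begin{equation}\label{eq_Z}
Z:=\sum_{q\in\cQ}\frac1{\varphi(q)}\asymp\frac\lambda\ell.
\end{equation}

We make $\cQ$ into a graph by joining $q$ and $q'=qp$ by an edge of weight $\kappa_{qq'}=\kappa_{q'q}=\log p/\varphi(qp)$. For real functions $v,w$ on $\cQ$ we put
\begin{gather*}
\langle v,w\rangle=\sum_q\frac{v_qw_q}{\varphi(q)},\qquad
(\Delta w)_q=\varphi(q)\sum_{q'\sim q}\kappa_{qq'}(w_{q'}-w_q),\\
\cE(v,w)=\sum_{\text{edges }\{q,q'\}}\kappa_{qq'}(v_q-v_{q'})(w_q-w_{q'})=-\langle v,\Delta w\rangle.
\end{gather*}
With the convention $0\log(1/0)=0$, we also note that
\begin{equation}\label{eq_entropy}
t\log(1/t)\le\ell t+1/\lambda\qquad(t\ge0).
\end{equation}

\begin{proposition}\label{prp_norm}
Let $F=\prod_{q\in\cQ}\Phi_q^{a_q}$ with integers $a_q\ge0$, and put $w_q=\varphi(q)a_q/D$. Let $N_q$ be the product of $|F^{[a_q]}(\zeta)|$ over the primitive $q$-th roots of unity $\zeta$. Then, for $q\in\cQ$,
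\[
D^{-1}\log N_q=(\Delta w)_q+w_q\log(qQ)+O(\ell w_q).
\]
\end{proposition}

\begin{proof}
We have $N_q=|\operatorname{disc}\Phi_q|^{a_q}\prod_{q'\ne q}|\operatorname{Res}(\Phi_q,\Phi_{q'})|^{a_{q'}}$. It is classical that
\[
\log|\operatorname{disc}\Phi_q|=\varphi(q)\Bigl(\log q-\sum_{p\mid q}\frac{\log p}{p-1}\Bigr).
\]
Moreover, $|\operatorname{Res}(\Phi_q,\Phi_{qp})|=p^{\varphi(q)}$, and the resultant is $\pm1$ for any other pair of distinct squarefree indices~\cite{Ap}. In view of \eqref{eq_rough}, this gives
\[
D^{-1}\log N_q=w_q(\log q+O(1))+\varphi(q)\sum_{q'\sim q}\kappa_{qq'}w_{q'}.
\]
It remains to observe that
\[
\varphi(q)\sum_{q'\sim q}\kappa_{qq'}=\log q+\sum_{\lambda<p\le Q/q,\ p\nmid q}\frac{\log p}{p-1}=\log Q+O(\ell).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm_freq}}

Let $0<\gamma\le1$ be small, and put
\[
\lambda=\log(16k/D),\qquad\ell=\log\lambda>1,\qquad\delta=2\exp\Bigl(-\frac{\gamma D^2\lambda}{k\ell^3}\Bigr).
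\]
By Propositions~\ref{prp_limit} and~\ref{prp_cover}, it suffices to show that every non-zero subgroup of $\Lambda$ is detected by a vector of norm at most $\delta$. Assume that $M$ is a counterexample. We will obtain incompatible upper and lower bounds for the multiplicities of the common zeros of $M$. No implied constant will depend on $\gamma$.

\subsection{An upper bound for the multiplicities}
Let $n$ be the largest degree of an element of $M$. On the real span of $M$, the linear form $r\mapsto r_n$ is the scalar product with some vector $u$ of this span. This vector detects $M$, so $|u|>\delta$. Its leading coefficient is $u_n=|u|^2$.

Suppose that all elements of $M$ vanish at points $e^{i\theta_j}$ to order at least $\mu_j$, with disjoint arcs as in Proposition~\ref{prp_circle}. Applying that proposition to $u$, we get
\begin{equation}\label{eq_upper}
\sum_j\mu_j^2<20\pi\gamma D^2\lambda/\ell^3.
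\end{equation}
The single point $1$, with $\mu=D$, gives $\lambda>1/(20\pi\gamma)$. By taking $\gamma$ small we may therefore assume that $\lambda$ is as large as we wish. We use the notation of Section~\ref{sec_graph} with $Q=k/(D\lambda^3)$.

\subsection{Forced zeros at roots of unity}
For $q\in\cQ$, let $a_q$ be the largest integer such that $\Phi_q^{a_q}$ divides every element of $M$. Define $F$, $w_q$ and $N_q$ as in Proposition~\ref{prp_norm}. Then $w_1\ge1$, and $F$ divides every element of $M$ in $\Z[X]$.

\begin{lemma}\label{lem_super}
There is an absolute constant $C$ such that $(\Delta w)_q\le C(\ell w_q+1/\lambda)$ for all $q\in\cQ$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $q$-th root of unity, $a=a_q$ and $\alpha=F^{[a]}(\zeta)\ne0$. The numbers $r^{[a]}(\zeta)=\alpha\cdot(r/F)(\zeta)$, $r\in M$, lie in $\alpha\Z[\zeta]$ and are not all zero.

By Minkowski's theorem, a fractional ideal $\mathfrak a$ of a number field of degree $n$ and discriminant $\mathfrak d$ contains a non-zero element all of whose conjugates have modulus at most $(|\mathfrak d|^{1/2}N\mathfrak a)^{1/n}$. So there is a non-zero $\beta\in\alpha^{-1}\Z[\zeta]$ whose conjugates are bounded by $q^{1/2}N_q^{-1/\varphi(q)}$.

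The trace form is non-degenerate. Hence, for a suitable $i$, the linear form $r\mapsto\operatorname{Tr}(\zeta^i\beta\,r^{[a]}(\zeta))$ takes integer values on $M$, not all zero. Its coefficient vector detects $M$, so
\[
\delta<k^{1/2}\varphi(q)q^{1/2}\binom kaN_q^{-1/\varphi(q)}\le k^2(ek/a)^aN_q^{-1/\varphi(q)},
\]
where $(ek/a)^a=1$ if $a=0$. Since $k/D=Q\lambda^3$, this yields
\begin{equation}\label{eq_liouville}
D^{-1}\log N_q\le w_q\log\frac{e\lambda^3qQ}{w_q}+\frac QD\log\frac{k^2}\delta.
\end{equation}

Some coordinate vector detects $M$. Thus $\delta<1$, which implies $k\le2D^2\lambda$. It follows that $k\log k\ll D^2\lambda^2$: this is clear if $k\le D^{3/2}$, and otherwise $\log k\le3\lambda$. Consequently $\log(k^2/\delta)\ll D^2\lambda^2/k$, and the last term of \eqref{eq_liouville} is $O(1/\lambda)$. The lemma now follows from Proposition~\ref{prp_norm} and \eqref{eq_entropy}.
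\end{proof}

\subsection{A lower bound for the multiplicities}

\begin{lemma}\label{lem_spread}
The function $v=\min(w,1)$ satisfies $\langle v,v\rangle\gg\lambda/\ell^3$.
\end{lemma}

\begin{proof}
Put $A=\langle v,1\rangle$. As $v_1=1$, we have $1\le A\le Z$. Since $0\le(1-v)w\le v$, Lemma~\ref{lem_super} gives
\begin{equation}\label{eq_energy}
\cE(v,v)\le\cE(v,w)=\langle1-v,\Delta w\rangle\le C(\ell A+Z/\lambda)\ll\ell A.
\end{equation}

Join $1$ to each $q\in\cQ$ by the path that inserts the prime factors of $q$ in decreasing order. These paths use only edges $\{t,tp\}$ in which $p$ is smaller than every prime factor of $t$. The total weight of such edges is at most
\[
\sum_{\lambda<p\le Q}\frac{\log p}{p-1}\prod_{p<p'\le Q}\frac{p'}{p'-1}\ll\lambda\sum_{p\le Q}\frac1p\ll\lambda\ell.
\]
The sum of $1/\varphi(q)$ over those $q$ whose path uses a given edge $\{t,tp\}$ is at most
\[
\frac1{\varphi(tp)}\prod_{\lambda<p'<p}\frac{p'}{p'-1}\ll\frac{\kappa_{t,tp}}\ell.
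\]
We bound $1-v_q$ by the variation of $v$ along the path to $q$. The Cauchy--Schwarz inequality and \eqref{eq_energy} then give, with a sum over the edges just described,
\[
Z-A=\sum_q\frac{1-v_q}{\varphi(q)}\ll\frac1\ell\sum\kappa_{t,tp}|v_t-v_{tp}|\ll\frac1\ell\bigl(\lambda\ell\,\cE(v,v)\bigr)^{1/2}\ll(\lambda A)^{1/2}.
\]
Since $A\le Z\ll\lambda$, we also have $A\ll(\lambda A)^{1/2}$. Therefore $A\gg Z^2/\lambda$. Finally $\langle v,v\rangle\ge A^2/Z\gg Z^3/\lambda^2$, and we apply \eqref{eq_Z}.
\end{proof}

To each root of unity of order $q\in\cQ$ with $v_q>0$ we attach the number $\mu=Dv_q/\varphi(q)\le a_q$. By \eqref{eq_rough}, its arc has half-length $O(1/(qQ\lambda^3))$, which is less than $\pi/(qQ)$. The arguments of distinct roots of orders $q$ and $q'$ differ, modulo $2\pi$, by at least $2\pi/(qq')\ge\pi/(qQ)+\pi/(q'Q)$. So the arcs are disjoint. By Lemma~\ref{lem_spread},
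\[
\sum\mu^2=D^2\langle v,v\rangle\gg D^2\lambda/\ell^3.
\]
This contradicts \eqref{eq_upper} when $\gamma$ is small enough, and Theorem~\ref{thm_freq} follows.\qed

\section{Proof of Theorem~\ref{thm_missing}}\label{sec_missing}

Let $k$ be the integer part of $\gamma'c^2\log c/(\log m\,(\log\log c)^3)$, where $\gamma'>0$ is a small absolute constant. For large $c$ we have $\log(16k/\ceil c)\asymp\log c$, and the right hand side in Theorem~\ref{thm_freq} is less than $1/m$. So all blocks of length $k$ have positive frequency. This proves the lower bound.

In the rest of this section we take
\[
k=\floor{c^2\log c},\qquad D=2\ceil c,\qquad\lambda=\log D,\qquad\ell=\log\lambda,\qquad Q=D/\lambda^3.
\]
We shall prove that
\begin{equation}\label{eq_goal}
\log L_k\ll D^2\lambda/\ell.
\end{equation}
Since $L_j\le L_k$ for $j\le k$, this gives the last assertion of the theorem. It also gives the upper bound, because the least $j$ with $m^j>L_k$ is then $O(D^2\lambda/(\ell\log m))$, which is less than $k$.

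\subsection{Counting blocks by determinants}
Let $F\in\Z[X]$ be a monic multiple of $(X-1)^D$ of degree $h<k$. Let $A$ be the $(k-h)\times k$ matrix with rows $X^iF$, $0\le i<k-h$. We denote by $\Sigma(F)$ the sum of the absolute values of its maximal minors.

\begin{lemma}\label{lem_count}
We have $L_k\le k^{D+2}+m^h\,\Sigma(F)$.
\end{lemma}

\begin{proof}
We first show that the Taylor remainder of $(n+j)^c$ can be frozen; this idea comes from~\cite{DDMSS}. For $S\subset\{0,\ldots,k-1\}$ with $D+1$ elements, let $\Pi_S$ be the product of the positive differences of elements of $S$. Define $r^S$ by
\[
r^S_j=\Pi_S\prod_{i\in S\setminus\{j\}}(j-i)^{-1}\quad(j\in S),\qquad r^S_j=0\quad(j\notin S).
\]
Then $r^S\in\Lambda$, and every vector of $V^\perp$ supported on $S$ is a multiple of it. Each facet of the image of $[0,1]^k$ in $\R^k/V$ is parallel to the images of $k-D-1$ coordinate vectors, so its normal is one of the $\pm r^S$. Hence $V+[0,1]^k$ is defined by inequalities that bound the linear forms $y\mapsto r^S\cdot y$ by integers.

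Put $y^{(n)}=((n+j)^c)_{0\le j<k}$. By the mean value theorem for divided differences,
\[
r^S\cdot y^{(n)}=\Pi_S\binom cD(n+\xi)^{c-D}\qquad\text{for some }\xi\in[0,k].
\]
Here $\Pi_S\le k^{D(D+1)/2}$, $0<|\binom cD|\le1$ and $c-D\le-D/2$. Let $\sigma$ be the sign of $\binom cD$. For $n\ge k^{D+2}$, the vector $y^{(n)}$ therefore lies in the open set
\[
U=\{y\in\R^k:0<\sigma\,r^S\cdot y<1\text{ for all }S\}.
\]
Fix $y\in U$, let $n\ge k^{D+2}$, and let $z$ be the vector of integer parts of $y^{(n)}$. The numbers $r^S\cdot(y-z)$ and $r^S\cdot(y^{(n)}-z)$ lie strictly between the same two consecutive integers. Since $y^{(n)}-z\in[0,1]^k$, it follows that $y-z\in V+[0,1]^k$. As $A$ vanishes on $V$, we obtain
\[
Az\in Ay-A[0,1]^k.
\]

The zonotope $A[0,1]^k$ is tiled by parallelepipeds, one for each basis formed by columns of $A$ and spanned by that basis~\cite{Sh}. For almost every translate of a parallelepiped spanned by integer vectors, the number of its integer points equals its volume. Since $AU$ is open, we can choose $y$ so that $Az$ has at most $\Sigma(F)$ possible values. As $F$ is monic, $z$ is determined modulo $m$ by $Az$ and the residues of its first $h$ coordinates. Finally, the positions $n<k^{D+2}$ give at most $k^{D+2}$ further blocks.
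\end{proof}

The choice $F=(X-1)^D$ corresponds to the usual count of cells. We gain by adding further cyclotomic factors. The use of a confluent Vandermonde matrix in the next lemma follows~\cite{BV}.

\begin{lemma}\label{lem_det}
Let $F$ and $w$ be as in Proposition~\ref{prp_norm}, with $a_1=D$ and $h=\deg F<k$. Then
\[
\log\Sigma(F)\ll D^2\bigl(\cE(w,w)+\ell\langle w,w\rangle+\langle w,1\rangle/\lambda\bigr)+h\lambda.
\]
\end{lemma}

\begin{proof}
Let $W$ be the $h\times k$ matrix with rows $\bigl(\binom ji\zeta^{j-i}\bigr)_{0\le j<k}$, where $\zeta$ has order $q\in\cQ$ and $0\le i<a_q$. Its first $h$ columns form a confluent Vandermonde matrix. The modulus of its determinant is the product of $|\zeta-\zeta'|^{a_qa_{q'}}$ over the unordered pairs of distinct roots, which equals $\prod_qN_q^{a_q/2}$.

The rows of $W$ form a basis of the kernel of $A$. Hence the maximal minors of $A$ are proportional, up to signs, to the complementary minors of $W$. The minor of $A$ on its last $k-h$ columns is $1$. The sum of the moduli of the maximal minors of $W$ is at most the product of the $\ell^1$-norms $\binom k{i+1}$ of its rows. Thus
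\[
\Sigma(F)\le\prod_{q\in\cQ}\Biggl(N_q^{-a_q/2}\prod_{i=1}^{a_q}\binom ki^{\varphi(q)}\Biggr).
\]
Comparing with an integral, we have $\sum_{i\le a}i\log(ek/i)\le\frac12a^2\log(e^2k/a)+a\log(ek)$ for $a\le k$. Using Proposition~\ref{prp_norm} and $k/(DQ)\le\lambda^4$, we obtain
\begin{align*}
2\log\Sigma(F)&\le\sum_qa_q\Bigl(\varphi(q)a_q\log\frac{e^2k}{a_q}-\log N_q\Bigr)+2h\log(ek)\\
&\le D^2\sum_q\frac{w_q}{\varphi(q)}\Bigl(-(\Delta w)_q+w_q\log\frac1{w_q}+O(\ell w_q)\Bigr)+O(h\lambda).
\end{align*}
We conclude by \eqref{eq_entropy}.
\end{proof}

\subsection{Choice of the multiplicities}
Let $P(q)$ be the least prime factor of $q$, with $P(1)=Q$. Put
\[
\psi(y)=\frac{\log(\ell^{-1}\log y)}{\log(\ell^{-1}\log Q)}\quad(\lambda\le y\le Q),\qquad v_q=\psi(P(q)).
\]
The denominator is asymptotic to $\ell$. We have $\psi(\lambda)=0$, $0\le v_q\le1$ and $v_1=1$. The sum of $1/\varphi(q)$ over the $q\in\cQ$ with least prime factor $p$ is $O(\lambda/(p\log p))$. Since $\log^2t\ll t^{1/2}$ for $t\ge1$, we get, for $\lambda\le y\le Q$,
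\begin{equation}\label{eq_tail}
\sum_{P(q)>y}\frac{(v_q-\psi(y))^2}{\varphi(q)}
\ll\frac1{\ell^2}\Biggl(\Bigl(\frac\lambda{\log y}\Bigr)^{1/2}+\sum_{p>y}\Bigl(\frac{\log p}{\log y}\Bigr)^{1/2}\frac\lambda{p\log p}\Biggr)
\ll\frac\lambda{\ell^2\log y}.
\end{equation}
The case $y=\lambda$ gives $\langle v,v\rangle\ll\lambda/\ell^3$. On an edge $\{q,qp\}$ we have $v_{qp}=\psi(p)$ if $p<P(q)$, and $v_{qp}=v_q$ otherwise. So the cases $y=p$ of \eqref{eq_tail} give
\[
\cE(v,v)\ll\sum_{\lambda<p\le Q}\frac{\log p}{p-1}\cdot\frac\lambda{\ell^2\log p}\ll\frac\lambda\ell.
\]

Now take $a_q=\ceil{Dv_q/\varphi(q)}$. Then $a_1=D$ and $h\le Q(D+Q)\le2D^2/\lambda^3<k$. Moreover $0\le w_q-v_q\le Q/D=\lambda^{-3}$, and the total weight of all edges is $\sum_q\log q/\varphi(q)\ll\lambda^2$. Hence
\[
\cE(w,w)\ll\lambda/\ell,\qquad\langle w,w\rangle\ll\lambda/\ell^3,\qquad\langle w,1\rangle\ll\lambda.
\]
Lemma~\ref{lem_det} gives $\log\Sigma(F)\ll D^2\lambda/\ell$. As $m\le c$, both $h\log m$ and $(D+2)\log k$ are $O(D^2)$. Thus \eqref{eq_goal} follows from Lemma~\ref{lem_count}.\qed

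\section{Proof of Theorem~\ref{thm_exact}}

\subsection{A criterion for \texorpdfstring{$k$}{k}-normality}
We return to $D=\ceil c$ and let $k\ge D$. For $a\in\Z/m\Z$ and $t\in\T$ put $g_a(t)=\exp(2\pi ia\floor{mt}/m)$. Then $g_0=1$. For $a\ne0$ the Fourier coefficients are
\[
\widehat g_a(n)=\frac{m(1-e^{-2\pi ia/m})}{2\pi in}\quad\text{if }n\equiv a\pmod m,\qquad\widehat g_a(n)=0\quad\text{otherwise}.
\]
By Proposition~\ref{prp_limit}, $x$ is $k$-normal if and only if $\int\prod_jg_{a_j}(t_j)\,d\nu(t)=0$ for every non-zero $(a_j)\in(\Z/m\Z)^k$. The Fej\'er means of $g_a$ are bounded and converge to it almost everywhere. So this integral equals
\begin{equation}\label{eq_fourier}
\lim_{H\to\infty}\sum_{r\in\Lambda}\ \prod_j\max(0,1-|r_j|/H)\,\widehat g_{a_j}(r_j).
\end{equation}
The term $r=0$ vanishes. Consequently, \emph{$x$ is $k$-normal if every non-zero $r\in\Lambda$ has a non-zero coefficient divisible by $m$.}

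\subsection{Proof of (i)}
For $k=D+1$, the group $\Lambda$ is generated by $(1-X)^D$. If $m$ divides some $\binom Dj$, the criterion applies. Otherwise take $a_j=(-1)^j\binom Dj$. Then \eqref{eq_fourier} is a non-zero multiple of
\[
\sum_{t\equiv1\ (\mathrm{mod}\ m)}t^{-k}=\sum_{n\ge0}\bigl((mn+1)^{-k}+(-1)^k(mn+m-1)^{-k}\bigr).
\]
This is positive unless $m=2$ and $k$ is odd. That case is excluded, as $m$ would then divide $\binom D1$.

\subsection{Proof of (ii)}
Let $k\le2R-1$, and suppose that $x$ is not $k$-normal. By the criterion there is $r\in\Lambda\setminus\{0\}$ all of whose non-zero coefficients are odd. Let $S\subset[0,2R)$ be its support. We must show that $D<3R/2$ and $k>(14R+D)/8$.

Let $h\ge0$ be maximal such that $S$ is a union of residue classes modulo $2R/2^h$, taken inside $[0,2R)$. Since $2R-1\notin S$, we have $2^h\le R$. For $s\in S$, the other integers of $[0,2R)$ are partitioned into the progressions
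\[
A_i=\{t\in[0,2R):t\equiv s+R/2^i\pmod{2R/2^i}\},\qquad1\le2^i\le R,
\]
and $A_i$ has $2^i$ terms. By the maximality of $h$ we can choose $s$ with $A_h\cap S=\emptyset$.

Put $\theta=1/2$ if $h\le2$, and $\theta=3/4$ if $h\ge3$. Let $n_i=2^i$ for $i<h$, $n_h=0$, and $n_i=\theta2^i$ for $i>h$. We define
\[
P(X)=\prod_i\prod_t\frac{X-t}{s-t},
\]
where $t$ runs through the first $n_i$ terms of $A_i$. Then $\deg P=2^h-1+\theta(2R-2^{h+1})<2\theta R$. Moreover $P(s)=1$, and $P$ vanishes on $A_i$ for $i<h$.

Let $i>h$, and number the terms of $A_i$ by $y=0,1,\ldots$. The $2$-adic valuation of $P$ at the $y$-th term is
\[
v_2\binom y{n_i}+e_i,\qquad\text{where }e_i=n_i+v_2(n_i!)-\sum_{j<i}(i-j)n_j.
\]
Indeed, the factors coming from $A_i$ contribute $n_i+v_2\bigl(n_i!\binom y{n_i}\bigr)$, and each factor coming from $A_j$, $j\ne i$, contributes $\min(0,j-i)$.

By Legendre's formula, $n_i+v_2(n_i!)$ is $2n_i-1$ if $\theta=1/2$, and $2n_i-2$ if $\theta=3/4$. Since $\sum_{j<h}(h+1-j)2^j=3\cdot2^h-h-3$, we find
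\[
e_{h+1}=\begin{cases}h+2-2^h&\text{if }h\le2,\\h+1&\text{if }h\ge3,\end{cases}
\qquad e_{i+1}-e_i=1+(2\theta-1)2^h>0.
\]
So all $e_i$ are positive, except that $e_3=0$ when $h=2$ and $R\ge8$. In that case $P$ is a $2$-adic unit at exactly those terms of $A_3$ with $4\le y\le7$. An even number of these belong to $S$, because $S$ has period $R/2$.

In every case, $P$ is $2$-integral on $S$ and is a unit at an odd number of points of $S$. Hence $\sum_jr_jP(j)\ne0$, and so $D\le\deg P<2\theta R$. Since $D\ge R$, this forces $h\ge3$ and $D<3R/2$.

In particular $S$ has period $R/4$. It has at least $D+1$ elements, so at least $(D+1)/8$ of them lie in $[7R/4,2R)$. Therefore $k\ge7R/4+(D+1)/8>(14R+D)/8$, as required.\qed

\end{document}
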